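\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}

\title{Quantum Steenrod operations on Calabi--Yau $3$-folds via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
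Let $p$ be any prime. Bai, Lee and Pomerleano proved that, on a closed symplectic Calabi--Yau threefold, the quantum Steenrod operation of an integral divisor class equals the $p$-curvature of the quantum connection. Their argument uses the Ionel--Parker cluster formalism to reduce to a computation for local $\PP^1$. We give a short proof which needs neither ingredient. Each nontrivial structure constant of the Steenrod operation is the value of a top-degree equivariant class at a $\mu_p$-fixed point of a moduli space of marked spheres. The fixed point formula and the divisor equation then determine it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{$p$-curvature and quantum power operations}
Let $p$ be a prime. In characteristic $p$, a connection need not be compatible with taking $p$-th powers of derivations. The failure is measured by a linear operator, the $p$-curvature \cite[Section 5]{Kat70}. For the quantum connection, this operator is expected to count curves.

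Throughout, $(X,\omega)$ is a closed, simply connected symplectic $6$-manifold with $c_1(TX)=0$ and integral symplectic class. Let $\Lambda$ be the Novikov ring over $\F_p$. Its elements are series $\sum c_\beta q^\beta$, indexed by classes $\beta\in H_2(X;\Z)/\text{torsion}$ with $\omega(\beta)\geq 0$, with finitely many terms below each energy level. Write $H^*(B\mu_p;\F_p)=\F_p[u]\langle\theta\rangle$, where $|u|=2$ and $|\theta|=1$. For the mod $p$ reduction $b$ of a class in $H^2(X;\Z)$, let $\MM_b$ be quantum multiplication by $b$, and put $\partial_b q^\beta=(b\cdot\beta)q^\beta$. The quantum connection and its $p$-curvature are
\[
\nabla_b=\partial_b+u^{-1}\MM_b,\qquad \psi_b=\nabla_b^p-\nabla_b .
\]
The class $b$ also defines a quantum Steenrod operation $Q\Sigma_b$ \cite{Fuk97,SW22}. This is a $\mu_p$-equivariant count of spheres with $b$ inserted at the $p$-th roots of unity; see \S\ref{ssec:def}. Our goal is a new proof of the following result.

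\begin{thm}[{Bai--Lee--Pomerleano \cite[Theorem 1.5]{BLP26}}]\label{thm:main}
For every prime $p$ and every $b\in\mathrm{im}(H^2(X;\Z)\to H^2(X;\F_p))$,
\[
Q\Sigma_b=u^p\psi_b
\]
as endomorphisms of $H^*(X;\Lambda)[u]\langle\theta\rangle$.
\end{thm}

\begin{rem}
The theorem is proved here in its full form. The primes $2$ and $3$ are allowed, $H^*(X;\Z)$ may have torsion, and the operators act on cohomology of all degrees.
\end{rem}

The equality was conjectured by Lee, who established it for certain symplectic resolutions \cite{Lee25b}. For monotone manifolds it was proved by Pomerleano and Seidel \cite{PS26}, after a weaker version by Chen \cite{Che24}. Rezchikov \cite{Rez26} obtains it for Calabi--Yau manifolds of any dimension, for large $p$ and under assumptions on the Fukaya category. Seidel \cite{Sei26} proves an analogue in an abstract TQFT framework. To our knowledge, the only earlier proof of Theorem \ref{thm:main} is that of \cite{BLP26}. It extends the cluster decomposition and wall-crossing of Ionel and Parker \cite{IP18} to both operators, and inducts on energy to reduce to Lee's calculation for $\mathcal{O}(-1)^{\oplus2}\to\PP^1$ \cite{Lee25a}.

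\subsection{Proof method: Localization on the space of domains}
We compute both operators. Let $F_\beta$ denote the $q^\beta$-coefficient of either one, and let $(\cdot,\cdot)$ be the Poincar\'e pairing. For $\beta\neq0$, $d=b\cdot\beta\in\F_p$ and $a,a'\in H^2(X;\F_p)$, the answer is
\begin{equation}\label{eq:answer}
\begin{aligned}
(F_\beta\, a,a')&=(d^{p-1}-1)\,\langle a,a',b\rangle_\beta\,u^{p-1},\\
(F_\beta\, 1,a)=-(F_\beta\, a,1)&=d^{p-2}\,\langle a,b,b\rangle_\beta\,u^{p-2},\\
(F_\beta\, 1,1)&=-2d^{p-3}\,\langle b,b,b\rangle_\beta\,u^{p-3},
\end{aligned}
\end{equation}
and structure constants with an entry of degree $\geq3$ vanish. Here $d^0=1$, and the last line is read as $0$ when $p=2$.

For $u^p\psi_b$ this is a few lines of algebra. For $Q\Sigma_b$, the key observation is that the exponents $p-1,p-2,p-3$ are the complex dimensions of the moduli spaces of spheres with $p+2,p+1,p$ marked points. If we let the marked points move, a structure constant therefore extends to an equivariant class of top degree on such a moduli space. The integral of this class is an ordinary Gromov--Witten invariant, given by the divisor equation. It is also a sum over the $\mu_p$-fixed points, and these are essentially the configurations of roots of unity which define $Q\Sigma_b$. Equating the two expressions gives \eqref{eq:answer}.

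The analysis involved is generic transversality and Gromov compactness. We use no gluing theorem, no wall-crossing, no local model and no multiple cover formula.

The closest precedent is the work of Kim and Wilkins \cite{KW22}, prompted by a question of Seidel \cite{Sei19}. They find the $\mu_p$-fixed points of $\ov{\cM}_{0,1+p}$ and use localization to reduce the equivariant operations parametrized by that space to quantum Steenrod operations and ordinary invariants. Seidel and Wilkins \cite{SW22} localize on the sphere swept out by one extra marked point to prove that $Q\Sigma_b$ is covariantly constant. That property determines $Q\Sigma_b$ only modulo terms $q^\beta$ with $\beta$ divisible by $p$. The top-degree argument used here applies to every $\beta\neq 0$.

\subsection{Outlook}
The dimension of $X$ enters in two ways: rational curves sweep out a two-dimensional set, and the classes that we localize have top degree. For a general semipositive manifold, it is natural to multiply by a power of a cotangent class before localizing, and then to apply the splitting axiom. We do not carry this out here.

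\subsection{Organization of the paper}
Section \ref{sec:GW} constructs equivariant Gromov--Witten classes over families of domains. Section \ref{sec:ops} recalls the two operators and computes the $p$-curvature. Section \ref{sec:loc} carries out the localization and proves Theorem \ref{thm:main}. It ends with a short derivation of Katz's formula, the other result for which \cite{BLP26} develops its cluster decomposition.

\section{Equivariant Gromov--Witten theory of Calabi--Yau $3$-folds}\label{sec:GW}

In this section, we set up the construction of Ruan and Tian \cite{RT95,RT97} with equivariant parameters. For threefolds the required dimension count is short, so we include it. Unless indicated otherwise, (co)homology has coefficients in $\F_p$, and cycles are smooth singular $\F_p$-cycles. We write $G=\mu_p$ and $\zeta=e^{2\pi i/p}$.

\subsection{Families of domains}
We use three kinds of families $\cU\to M$ of $n$-pointed genus zero curves $\Sigma_x$, $x\in M$:
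\begin{enumerate}
\item a single sphere with $n$ distinct marked points, with $M$ a point;
\item the universal curve over the Deligne--Mumford space $\ov{\cM}_{0,n}$;
\item the universal curve $\ov{L}_{p+1}$ over the Losev--Manin space $\ov{L}_p$ \cite{LM00}, with $n=p+2$.
\end{enumerate}
The space $\ov{L}_p$ compactifies $(\C^*)^p/\C^*$. It parametrizes chains of spheres with marked points $0,\infty$ at the two ends and $p$ further marked points $z_j$. The $z_j$ avoid $0$, $\infty$ and the nodes, they may coincide with each other, and each component carries at least one of them.

In all three cases, $M$ and $\cU$ are smooth projective varieties. The curves of a fixed topological type, with $\delta$ nodes and with the marked points in $k$ distinct positions, form a submanifold of $M$ of complex codimension $\delta+n-k$.

In the equivariant setting, $p$ of the marked points are labelled $z_j$, $j\in\Z/p$. The generator $\zeta\in G$ acts on $\cU\to M$, taking the section $z_j$ to $z_{j+1}$ and preserving the other sections. In (2) and (3) this action is relabelling. The group acts on $X^n$ by the same permutation.

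Let $S$ be the unit sphere in a unitary representation of $G$ without nonzero invariant vectors, with $\dim S>2p+6$. Then $G$ acts freely on $S$. For a $G$-space $Y$, put $Y_G=(S\times Y)/G$, so that $H^k(Y_G)=H^k_G(Y)$ for $k\leq 2p+6$. Set
\[
\cX=(M\times X^n)_G,\qquad \pi:\cX\to M_G .
\]
Everything in this section has a non-equivariant version, in which $G$ is trivial and $S$ is a point.

\subsection{Pseudocycles}
Fix a generic compatible almost complex structure $J$. Every nonconstant $J$-holomorphic sphere covers a simple one, and the simple ones are regular \cite[Sections 2.5 and 3.1]{MS12}. Since $c_1=0$ and $\dim X=6$, they are isolated up to reparametrization. Hence the union
\[
\cC\subset X
\]
of all nonconstant $J$-holomorphic spheres is the image of countably many smooth maps $S^2\to X$. This is all that we need to know about $J$.

A \emph{perturbation} $\nu$ is a smooth $G$-invariant family $(\nu_w)_{w\in S}$ of complex antilinear bundle maps $T\cU\to TX$ over $\cU\times X$. Fix $\beta\in H_2(X;\Z)$. A \emph{solution} is a triple $(w,x,f)$, where $\Sigma_x$ is smooth and $f:\Sigma_x\to X$ is a map in class $\beta$ satisfying $\ov\partial_Jf=\nu_w$. Let $\cM(\nu)$ be the space of solutions modulo $G$. Recording $(w,x)$ and the values of $f$ at the marked points gives a map
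\[
\ev:\cM(\nu)\to\cX .
\]

\begin{defn}\label{defn:config}
A \emph{configuration} consists of $(w,x)\in S\times M$, a map $f_T:T\to X$ with $\ov\partial_Jf_T=\nu_w$ for each irreducible component $T$ of $\Sigma_x$, a finite set $P\subset\Sigma_x$, and a point $\xi_z\in X$ for each marked point $z$. We require:
\begin{enumerate}
\item at a node outside $P$ the two branches agree, and at a point of $P$ the value of each branch lies in $\cC$;
\item $\xi_z=f(z)$ if $z\notin P$, and $\xi_z\in\cC$ if $z\in P$;
\item if $P=\emptyset$, the classes of the $f_T$ add up to $\beta$.
\end{enumerate}
Its evaluation is $[w,x,(\xi_z)]\in\cX$. It is \emph{broken} if $\Sigma_x$ is nodal or $P\neq\emptyset$. Unbroken configurations are the same as solutions.
\end{defn}

The graph of a solution is a pseudoholomorphic sphere in $\cU\times X$, in a fixed homology class, for a tame almost complex structure determined by $\nu_w$. Gromov compactness \cite[Chapter 5]{MS12} applies to these graphs. A limit consists of graphs over the components of a fibre $\Sigma_x$, together with nonconstant trees of $J$-holomorphic spheres over a finite set $P\subset\Sigma_x$. Each such tree maps into $\cC$. Thus, if $\nu_i\to\nu$, any sequence of elements of $\cM(\nu_i)$ has a subsequence converging to a configuration for $\nu$. The evaluations converge, and the convergence is smooth if the limit is unbroken.

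\begin{lemma}\label{lem:pseudocycle}
For generic $\nu$, the map $\ev$ is a pseudocycle of dimension $m=\dim M_G+6$. Its bordism class does not depend on $\nu$.
\end{lemma}

\begin{proof}
Because $G$ acts freely on $S$, we can vary $\nu_w$ at will near any point of the graph of $f_T$ lying over a smooth point of $\Sigma_x$. By the usual duality argument, the universal linearized operator is onto, even when restricted to variations of the $f_T$ which vanish on a prescribed finite set. This holds for all $f_T$, including constant and multiply covered maps.

By the Sard--Smale theorem, for generic $\nu$ the configurations of each type form a manifold of the expected dimension. Here each condition of lying in $\cC$ is imposed through one of the countably many spheres which parametrize $\cC$, and has codimension $4$. Each component contributes $6$ dimensions, as $c_1=0$. So $\cM(\nu)$ has dimension $m$, and it has the standard orientation. Relative to $m$, the features of a configuration change the dimension as follows:
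\[
\begin{array}{ll}
\text{a node outside }P & -2+6-6=-2,\\
\text{a node in }P & -2+6-8=-4,\\
\ell\geq1\text{ marked points at one position outside }P\quad & -2(\ell-1),\\
\ell\geq1\text{ marked points at one position in }P & -2(\ell-1)-4+2\ell=-2,\\
\text{any other point of }P & +2-4=-2.
\end{array}
\]
In the first two lines, the terms come from the stratum of $M$, the extra component, and the condition at the node. In the fourth, $2\ell$ accounts for the points $\xi_z\in\cC$. In the fifth, $+2$ accounts for the position of the point.

Broken configurations therefore form countably many manifolds of dimension at most $m-2$. By compactness, their evaluations cover the limit set of $\ev$. The same argument for a generic path of perturbations gives the bordism.
\end{proof}

A pseudocycle determines an integral homology class \cite{Zin08}. Let $\GW_\beta\in H^{6n-6}(\cX)$ be the mod $p$ reduction of its Poincar\'e dual. For $\alpha\in H^*_G(X^n)$, integration along the fibre $X^n$ defines
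\begin{equation}\label{eq:Omega}
\Omega_{M,\beta}(\alpha)=\pi_!(\GW_\beta\smile\alpha)\in H^{|\alpha|-6}_G(M).
\end{equation}
We only use this for $|\alpha|\leq2p+12$. The value of \eqref{eq:Omega} on a cycle $\sigma$ in $M_G$ is $\langle\GW_\beta,Z\rangle$, where $Z$ represents the cap product of $\alpha$ with the preimage of $\sigma$ in $\cX$.

\subsection{Counting with special perturbations}
Let $Z$ be a cycle of dimension $6n-6$ in $\cX$. A solution evaluating to $Z$ is \emph{nondegenerate} if it meets $Z$ only in the interiors of top-dimensional simplices, and the combined linearization of the equation and the incidence condition is invertible. It then has a multiplicity in $\F_p$, given by signs and the coefficients of $Z$.

\begin{lemma}\label{lem:count}
Let $\nu$ be any perturbation. Suppose that every configuration evaluating to $Z$ is a nondegenerate solution. Then there are finitely many of them, and their count is $\langle\GW_\beta,Z\rangle$.
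\end{lemma}

\begin{proof}
These solutions are isolated, so compactness makes their number finite. Compactness also shows that, for $\nu'$ close to $\nu$, every element of $\cM(\nu')$ evaluating close to $Z$ is $C^\infty$-close to one of them. Take $\nu'$ generic. The limit set of its pseudocycle then misses $Z$. By the implicit function theorem, the pseudocycle meets $Z$ transversely, with the same count.
\end{proof}

\begin{cor}\label{cor:restrict}
The class $\Omega_{M,\beta}(\alpha)$ is independent of $S$, and its image in $H^*(M)$ is the non-equivariant class. If $x\in M$ is a fixed point such that $\Sigma_x$ is smooth with distinct marked points, then $\Omega_{M,\beta}(\alpha)|_x$ is the class defined by the single curve $\Sigma_x$.
\end{cor}

\begin{proof}
Any two choices of $S$ lie in a third. So each statement compares the construction with the same construction over a submanifold of $M_G$: the one given by a smaller sphere, a fibre $M$, or $(S/G)\times\{x\}$. Choose a generic perturbation and a generic cycle $Z$ for the smaller problem. Extend the perturbation equivariantly, and apply Lemma \ref{lem:count} to both problems.
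\end{proof}

\section{Operations on mod $p$ quantum cohomology}\label{sec:ops}

In this section, we recall the quantum product and the quantum Steenrod operation, establish a vanishing lemma and the divisor equation, and compute the $p$-curvature. We treat each $\beta\in H_2(X;\Z)$ separately. Since $d=b\cdot\beta$ depends only on $\beta$ modulo torsion, the identity over $\Lambda$ follows by adding up.

\subsection{Definitions}\label{ssec:def}
The three-point invariant $\langle\cdot,\cdot,\cdot\rangle_\beta$ is the degree zero part of the non-equivariant class \eqref{eq:Omega} for $\PP^1$ with marked points $0,\infty,1$. The quantum product is given by $(\MM_ba,a')=\sum_\beta\langle a,a',b\rangle_\beta\,q^\beta$, and its constant term is the cup product.

Choose a complex line bundle $L$ whose first Chern class reduces to $b$. The external Steenrod power $b^{\otimes p}\in H^{2p}_G(X^p)$ is the equivariant Euler class of the external sum of $p$ copies of $L$. On the diagonal this bundle is $L\otimes R$, where $R$ is the regular representation of $G$. So $b^{\otimes p}$ restricts to
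\begin{equation}\label{eq:St}
\mathrm{St}(b)=\prod_{k\in\F_p}(b+ku)=b^p-u^{p-1}b .
\end{equation}

Now take $M$ to be a point, and take $\PP^1$ with marked points $0,\infty$ and $z_j=\zeta^j$, on which $G$ acts by rotation. The operator $Q\Sigma_b=\sum_\beta q^\beta Q\Sigma_{b,\beta}$ is $\Lambda[u]\langle\theta\rangle$-linear, with structure constants
\begin{equation}\label{eq:QS}
(Q\Sigma_{b,\beta}\,a_0,a_\infty)=\Omega_{\mathrm{pt},\beta}(a_0\otimes a_\infty\otimes b^{\otimes p})\in H^{2p+|a_0|+|a_\infty|-6}(BG).
\end{equation}
Evaluating on the standard cells of $BG$ gives the correlators of \cite{SW22,BLP26}. We omit the Koszul signs for odd classes, because those constants vanish for $\beta\neq0$. Constant maps contribute the classical operation \cite[Section 1c]{SW22}:
\begin{equation}\label{eq:classical}
Q\Sigma_{b,0}=\mathrm{St}(b)\smile .
\end{equation}

\begin{rem}
We normalize $u$ to be the equivariant Euler class of $T_0\PP^1$, where $0$ is the input. This is the convention under which $Q\Sigma_b$ commutes with $\nabla_b$. The opposite convention replaces $u$ by $-u$ in $Q\Sigma_b$, and requires the same replacement in $\nabla_b$.
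\end{rem}

\subsection{Vanishing and the divisor equation}
The following general position argument also appears in \cite{BLP26}, for elementary clusters.

\begin{lemma}\label{lem:vanish}
Let $\beta\neq0$. If $|a_0|\geq3$ or $|a_\infty|\geq3$, then $(Q\Sigma_{b,\beta}\,a_0,a_\infty)=0$ and $\langle a_0,a_\infty,b\rangle_\beta=0$.
\end{lemma}

\begin{proof}
Take $\nu=0$. In any configuration, either $f$ is nonconstant, or $f$ is constant and $P\neq\emptyset$. In both cases the image of $f$ lies in $\cC$, and so do all the points $\xi_z$. A class of degree at least $3$ is dual to a cycle of dimension at most $3$, which can be chosen disjoint from $\cC$. Use this cycle as a factor of $Z$. Then no configuration evaluates to $Z$, and Lemma \ref{lem:count} applies.
\end{proof}

Since $H^1(X)=0$, it remains to consider entries of degree $0$ and $2$.

\begin{lemma}\label{lem:three}
Let $A_0,A_\infty,A_1$ be $4$-cycles in $X$, dual to classes $c_0,c_\infty,c_1\in H^2(X)$. A generic non-equivariant perturbation $\nu_0$ on $\PP^1$ has the following properties.
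\begin{enumerate}
\item If $f:\PP^1\to X$, in any class, satisfies $\ov\partial_Jf=\nu_0$ and $f(i)\in A_i\cup\cC$ for $i=0,\infty,1$, then the image of $f$ is disjoint from $\cC$.
\item The solutions in class $\beta$ with $f(i)\in A_i$ are finite in number and nondegenerate, and their count is $\langle c_0,c_\infty,c_1\rangle_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transversality holds as in Lemma \ref{lem:pseudocycle}. The maps $f$ form a $6$-manifold, and the three conditions have total codimension at least $6$. Meeting $\cC$, at one of the three points or elsewhere, costs at least $2$ more. This proves (1). It also excludes broken configurations, so (2) follows from Lemma \ref{lem:count}.
\end{proof}

We next prove the divisor equation in the form that we need, which allows classes without integral lifts.

\begin{lemma}\label{lem:divisor}
Let $M$ be $\ov{\cM}_{0,n}$ or $\ov{L}_p$. Single out three marked points, taking $0,\infty,z_1$ in the second case. Let $\alpha$ be given by classes $c_0,c_\infty,c_1\in H^2(X)$ at these points and by $b$ at the other $n-3$. Then, non-equivariantly,
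\[
\int_M\Omega_{M,\beta}(\alpha)=d^{\,n-3}\langle c_0,c_\infty,c_1\rangle_\beta .
\]
\end{lemma}

\begin{proof}
Forgetting the other marked points gives a holomorphic map $\phi:\cU\to\PP^1$ which sends the three chosen points to $0,\infty,1$. On each $\Sigma_x$, it maps one component $T_0$ isomorphically and contracts the rest.

Choose $A_0,A_\infty,A_1$ and $\nu_0$ as in Lemma \ref{lem:three}. Let $D_4,\dots,D_n$ be zero sets of generic sections of $L$. For each of the finitely many solutions $f_0$ in Lemma \ref{lem:three}(2), the $D_j$ are then transverse to $f_0$, and the sets $f_0^{-1}(D_j)$ are disjoint from each other and from $\{0,\infty,1\}$. We use
\[
\nu=\phi^*\nu_0,\qquad Z=M\times A_0\times A_\infty\times A_1\times D_4\times\dots\times D_n .
\]

Consider a configuration evaluating to $Z$, and let $f_0=f_{T_0}$. On the other components the equation is unperturbed, so each of them is mapped either to a point or into $\cC$. Hence each fibre of $\phi$ in $\Sigma_x$ either misses $P$ and is mapped to a single point, or is mapped entirely into $\cC$. It follows that $f_0(i)\in A_i\cup\cC$ for $i=0,\infty,1$. By Lemma \ref{lem:three}(1), no fibre is mapped into $\cC$.

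Thus $P=\emptyset$ and $f=f_0\circ\phi$, where $f_0$ is one of the solutions in Lemma \ref{lem:three}(2). The $j$-th marked point lies over $f_0^{-1}(D_j)$, so all marked points have distinct images under $\phi$. By stability, $\Sigma_x=T_0$ is smooth.

The configurations evaluating to $Z$ are therefore given by $f_0$ together with one point of each $f_0^{-1}(D_j)$. The linearization is block triangular. So they are nondegenerate, and each multiplicity is that of $f_0$ times the local intersection numbers with the $D_j$. Each $D_j$ contributes a factor $d$, and Lemma \ref{lem:count} gives the result.
\end{proof}

\subsection{The $p$-curvature}

\begin{prop}\label{prop:pcurv}
The operator $u^p\psi_b$ is $\Lambda[u]\langle\theta\rangle$-linear, with constant term $\mathrm{St}(b)\smile$. For $\beta\neq0$, its structure constants with an entry of degree $\geq3$ vanish, and the others are given by \eqref{eq:answer}.
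\end{prop}

\begin{proof}
Write $\partial=\partial_b$ and $N=u\partial+\MM_b$, so that $u^p\psi_b=N^p-u^{p-1}N$. Linearity follows from the Leibniz rule and $\partial^p=\partial$. The constant term is obtained by replacing $N$ with $b\smile$, which gives \eqref{eq:St}.

For $\beta\neq0$, degree considerations and Lemma \ref{lem:vanish} show that $\langle a_0,a_\infty,b\rangle_\beta$ vanishes unless $|a_0|=|a_\infty|=2$. So $\MM_b$ is the cup product on classes of degree other than $2$. In particular, $u^p\psi_b$ has no quantum terms on $H^{\geq3}(X)$. Moreover, for $y\in H^4(X;\Lambda)$,
\[
N^ky=u^k\partial^ky+k\,u^{k-1}\partial^{k-1}(b\smile y).
\]
We have $N1=b$, and $Na=\MM_ba\in H^4(X;\Lambda)$ for $a\in H^2(X)$. Hence
\begin{align*}
u^p\psi_b(a)&=u^{p-1}(\partial^{p-1}-1)\MM_ba+(p-1)\,u^{p-2}\partial^{p-2}(b\smile\MM_ba),\\
u^p\psi_b(1)&=-u^{p-1}b+u^{p-2}\partial^{p-2}\MM_bb+(p-2)\,u^{p-3}\partial^{p-3}(b\smile\MM_bb),
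\end{align*}
where the last term is absent for $p=2$. The quantum terms lie in $H^4\oplus H^6$, so they pair trivially with classes of degree $\geq3$. Since $\partial$ acts on $q^\beta$ by $d$, pairing them with $H^2$ and $H^0$ gives \eqref{eq:answer}.
\end{proof}

\section{Localization and power operations}\label{sec:loc}

In this section, we compute the remaining structure constants of $Q\Sigma_b$ and finish the proof.

Fix $\beta\neq0$, and let each of $a_0,a_\infty$ be either $1$ or a class in $H^2(X)$. Let $I\subset\{0,\infty\}$ be the set of indices for which $a_i$ has degree $2$, and put $n=p+|I|$. The class \eqref{eq:QS} has degree $2(n-3)$. If $p=2$ and $I=\emptyset$, this degree is negative, so the class vanishes, as \eqref{eq:answer} asserts. We exclude this case from now on, and define $c\in\F_p$ by
\[
(Q\Sigma_{b,\beta}\,a_0,a_\infty)=c\,u^{n-3}.
\]

Take $M=\ov{\cM}_{0,n}$ if $|I|\leq1$, and $M=\ov{L}_p$ if $|I|=2$. The marked points are the $z_j$ and the points labelled by $I$. Set
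\[
\Omega=\Omega_{M,\beta}\Big(\bigotimes_{i\in I}a_i\otimes b^{\otimes p}\Big)\in H_G^{2(n-3)}(M).
\]
Note that $\dim_\C M=n-3$.

\subsection{The fixed points}
For $k\in\F_p^\times$, let $x_k\in M$ be the sphere with $z_j=\zeta^{kj}$ and with the points of $I$ at the positions that their labels indicate. When $|I|=2$, the same formula with $k=0$ defines one more point $x_0\in\ov{L}_p$, at which all $z_j$ equal $1$. The case $|I|=1$ of the next lemma is in \cite{KW22}.

\begin{lemma}\label{lem:fixed}
These are all the $G$-fixed points of $M$. They are distinct, except that $x_k=x_{-k}$ when $I=\emptyset$.
\end{lemma}

\begin{proof}
A fixed point is a curve with an automorphism $g$ which fixes the points of $I$ and takes $z_j$ to $z_{j+1}$. By stability, $g^p=1$.

Suppose that the curve is reducible. It then has two end components, each carrying at least two marked points, including some $z_j$. If one of them carries a point of $I$, then it is $g$-invariant and carries every $z_j$, which is impossible. Otherwise each carries at least two of the $z_j$. This is also impossible: the partition of the $z_j$ by components is $G$-invariant, so it is trivial or discrete, as $p$ is prime.

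Thus $g$ is a M\"obius transformation. If $g=1$, all $z_j$ coincide, and the point is $x_0$. Otherwise, we can choose a coordinate in which $g(z)=\zeta^kz$, the points of $I$ are in their positions, and $z_p=1$. The point is then $x_k$. Finally, $k$ is determined by the derivative of $g$ at a point of $I$. If $I=\emptyset$, it is determined up to the exchange of $0$ and $\infty$, which replaces $k$ by $-k$.
\end{proof}

\subsection{Contributions from the fixed points}
We write $e$ for the equivariant Euler class.

\begin{lemma}\label{lem:xk}
For $k\neq0$, the quotient $\Omega|_{x_k}/e(T_{x_k}M)$ equals $-c$ if $\infty\in I$, and $c$ if $\infty\notin I$.
\end{lemma}

\begin{proof}
The group $G$ acts on $\Sigma_{x_k}=\PP^1$ by rotation. Let $v=e(T_0\PP^1)$, a nonzero multiple of $u$; then $e(T_\infty\PP^1)=-v$.

A marked point with insertion $1$ imposes no condition, so Corollary \ref{cor:restrict} gives $\Omega|_{x_1}=c\,u^{n-3}$. The curve $\Sigma_{x_k}$ differs from $\Sigma_{x_1}$ by an automorphism of $G$ and the relabelling $j\mapsto kj$. The automorphism takes $u$ to $v$, and the relabelling preserves $b^{\otimes p}$. Hence $\Omega|_{x_k}=c\,v^{n-3}$.

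The tangent space of $M$ is the sum of the tangent lines at the marked points, divided by the holomorphic vector fields on $\PP^1$. As representations of $G$,
\[
\bigoplus_jT_{z_j}\PP^1\cong R,\qquad H^0(\PP^1,T\PP^1)\cong T_0\PP^1\oplus\C\oplus T_\infty\PP^1 .
\]
Therefore
\[
T_{x_k}M\oplus\bigoplus_{i\in\{0,\infty\}\setminus I}T_i\PP^1\cong R/\C .
\]
By Wilson's theorem, $e(R/\C)=(p-1)!\,v^{p-1}=-v^{p-1}$. We divide this by $v$ if $0\notin I$, and by $-v$ if $\infty\notin I$. So $e(T_{x_k}M)$ is $-v^{n-3}$ if $\infty\in I$, and $v^{n-3}$ otherwise.
\end{proof}

\begin{lemma}\label{lem:x0}
If $|I|=2$, then $\Omega|_{x_0}/e(T_{x_0}M)=\langle a_0,a_\infty,b\rangle_\beta$.
\end{lemma}

\begin{proof}
Near $x_0$, the space $M$ is $(\C^*)^p/\C^*$ with the permutation action. So $T_{x_0}M\cong R/\C$, which has Euler class $-u^{p-1}$. We must show that $\Omega|_{x_0}=-u^{p-1}\langle a_0,a_\infty,b\rangle_\beta$.

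Let $\sigma\in H_{2p-2}(S/G)$ be the class with $\langle u^{p-1},\sigma\rangle=-1$. Choose a cycle $Y$ in $(X^p)_G$ which represents the cap product of $b^{\otimes p}$ with the preimage of $\sigma$, and which is transverse to the diagonal $(S/G)\times X$. Intersect $Y$ with this diagonal and project to $X$. By \eqref{eq:St}, the result is a $4$-cycle $A_1$ dual to $b$. Let $A_0,A_\infty$ be cycles dual to $a_0,a_\infty$. Then
\[
\langle\Omega|_{x_0},\sigma\rangle=\langle\GW_\beta,Z\rangle,\qquad Z=\{x_0\}\times A_0\times A_\infty\times Y .
\]

The group acts trivially on $\Sigma_{x_0}=\PP^1$. We may therefore choose $\nu$ so that, on this fibre and for all $w$, it equals a perturbation $\nu_0$ given by Lemma \ref{lem:three}.

Consider a configuration evaluating to $Z$. For $i=0,\infty$, we have $f(i)\in A_i\cup\cC$. If $1\in P$, then $f(1)\in\cC$. If $1\notin P$, then all $\xi_{z_j}$ equal $f(1)$, so $f(1)\in A_1$. By Lemma \ref{lem:three}(1), the image of $f$ avoids $\cC$, and hence $P=\emptyset$.

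These configurations are thus exactly the solutions of the three-point problem for $A_0,A_\infty,A_1$. Since $Y$ is transverse to the diagonal, they are nondegenerate and have the same multiplicities. Lemmas \ref{lem:count} and \ref{lem:three}(2) give $\langle\Omega|_{x_0},\sigma\rangle=\langle a_0,a_\infty,b\rangle_\beta$, as required.
\end{proof}

\subsection{Proof of the main theorem}
The localization theorem \cite[Theorem 4.2]{Qui71} states that, for a compact $G$-manifold $M$, the restriction map $H^*_G(M)\to H^*_G(M^G)$ becomes an isomorphism after inverting $u$. In our case $M^G$ is finite. The class $\Omega-\sum_{x\in M^G}\iota_{x!}\big(\Omega|_x/e(T_xM)\big)$, where $\iota_x$ is the inclusion of $x$, restricts to zero on $M^G$. Integrating it gives the usual fixed point formula (cf.\ \cite{AB84}):
\begin{equation}\label{eq:AB}
\int_M\Omega=\sum_{x\in M^G}\frac{\Omega|_x}{e(T_xM)} .
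\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both operators are linear over $\Lambda[u]\langle\theta\rangle$, so it suffices to compare structure constants. The constant terms agree by \eqref{eq:classical} and Proposition \ref{prop:pcurv}. For $\beta\neq0$, the structure constants with an entry of degree $\geq3$ vanish for both operators, by Lemma \ref{lem:vanish} and Proposition \ref{prop:pcurv}. It remains to verify \eqref{eq:answer} for $Q\Sigma_b$.

Since $\Omega$ has top degree, the left side of \eqref{eq:AB} is the ordinary integral of its non-equivariant reduction. Corollary \ref{cor:restrict} and Lemma \ref{lem:divisor} compute this integral. Lemmas \ref{lem:fixed}, \ref{lem:xk} and \ref{lem:x0} compute the right side. We obtain the following equations in $\F_p$:
\begin{align*}
I&=\{0,\infty\}: & d^{p-1}\langle a_0,a_\infty,b\rangle_\beta&=-(p-1)\,c+\langle a_0,a_\infty,b\rangle_\beta,\\
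I&=\{\infty\}: & d^{p-2}\langle a_\infty,b,b\rangle_\beta&=-(p-1)\,c,\\
I&=\{0\}: & d^{p-2}\langle a_0,b,b\rangle_\beta&=(p-1)\,c,\\
I&=\emptyset: & d^{p-3}\langle b,b,b\rangle_\beta&=\tfrac{p-1}{2}\,c .
\end{align*}
Solving for $c$ gives \eqref{eq:answer}.
\end{proof}

\subsection{Katz's formula}
We close by noting that \cite[Theorem 1.4]{BLP26} also needs no cluster argument once the Frobenius map is given. This subsection is independent of the proof above. It is the standard computation for Fontaine--Laffaille modules (cf.\ \cite{OV07}).

Let $p>3$, and suppose that $H^{even}(X;\Z_p)$ is torsion-free. Work over the $p$-adic Novikov ring, on $\bigoplus_ku^{-k}H^{2k}(X)$. Put $A=u^{-1}\MM_b$, and let $F^*$ be the substitution $q^\beta\mapsto q^{p\beta}$. The Frobenius map $\Phi$ of \cite[Theorem 1.1 and Corollary 1.2]{BLP26}, which we take as given, satisfies
\[
\partial_b\Phi+A\Phi=p\,\Phi\,F^*A,\qquad \Phi=K\Delta .
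\]
Here $\Delta$ acts on $u^{-k}H^{2k}$ by $p^{3-k}$, and $K$ is integral and invertible. The inverse Cartier operator is the reduction $\ov K$ of $K$ modulo $p$.

\begin{prop}
We have $\psi_b\circ\ov K=\ov K\circ(-u^{-1}F^*\MM_b)$.
\end{prop}

\begin{proof}
Since $A$ raises $k$ by one, $p\Delta F^*A=(F^*A)\Delta$. The equation for $\Phi$ therefore becomes $\nabla_b\circ K=K\circ(\partial_b+F^*A)$. Modulo $p$, the operators $\partial_b$ and $F^*A$ commute. So the $p$-curvature of $\partial_b+F^*A$ is $(F^*A)^p-F^*A$. This equals $-F^*A$, because $A^4=0$.
\end{proof}

\end{document}
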